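\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Boundary stabilization of Euler--Bernoulli beams with rough coefficients: Sharp regularity thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an Euler--Bernoulli beam with mass density $\rho$ and flexural rigidity $a$, clamped at one end and damped at the other. We prove that the energy decays exponentially if $\rho/a$ has one derivative in $L^1$ and $\rho a$ has half a derivative in $L^2$, in the sense of Besov spaces. This covers all coefficients of bounded variation, and it removes the monotonicity condition on the jumps in the theorems of Chen, Delfour, Krall and Payre and of Augner on serially connected beams. Both thresholds are exact: among all moduli of continuity, the Lipschitz modulus for $\rho/a$ and the H\"older modulus of order $1/2$ for $\rho a$ are the weakest that guarantee exponential decay. We also obtain exact controllability in any positive time under the same regularity, and logarithmic decay for merely measurable coefficients.
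\end{abstract}

\section{Introduction}

Whether a single damper at the tip can uniformly stabilize a composite beam is a basic question in the control of flexible structures. In~\cite{CDKP}, Chen, Delfour, Krall and Payre proved exponential energy decay for a chain of homogeneous Euler--Bernoulli beams. Their multiplier argument needs the density $\rho$ to increase, and the rigidity $a=EI$ to decrease, towards the damper. At each joint $x_j$ this reads
\begin{equation}\label{eq:M}
\rho(x_j-)\le \rho(x_j+),\qquad a(x_j-)\ge a(x_j+).
\end{equation}

In~\cite{Guo}, a single beam with smooth coefficients is treated by spectral asymptotics. In~\cite{MR}, exponential stability of a chain of finitely many homogeneous beams is derived from a spectral gap, using exterior matrices. In~\cite{Augner}, Augner asks how far inhomogeneity affects stability, and extends the result of~\cite{CDKP} to piecewise Lipschitz coefficients, still under~\eqref{eq:M}. Recently, observability was proved in~\cite{EIMO} for plates with bounded measurable rigidity under a one-sided multiplier condition, which again prescribes the signs of the jumps. To our knowledge, two questions have remained open. Is~\eqref{eq:M} needed for inhomogeneous chains? And how rough may the coefficients be if no sign condition is imposed?

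For strings, the corresponding questions are well understood. Bounded variation suffices~\cite{CoxZ}, an integral Zygmund condition suffices for observability~\cite{FZ}, and no H\"older exponent below one does~\cite{CZ}. These positive results rest on an energy estimate in which $x$ is the evolution variable. The beam equation is ill posed in that direction, because it has evanescent waves that grow exponentially in $x$, and every inhomogeneity couples them to the propagating waves.

In this paper, we answer both questions. Condition~\eqref{eq:M} can be dropped, and the regularity threshold differs from that of a string: the ratio $\rho/a$ needs one derivative, but the product $\rho a$ needs only half a derivative. For instance, a beam of constant thickness is exponentially stabilized even if its width is a nowhere differentiable function of class $C^{1/2}$. Neither threshold can be lowered, not even by a factor that diverges arbitrarily slowly.

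Our proof separates the evanescent waves from the propagating ones exactly, for arbitrary measurable coefficients. The separation is based on the positivity of the propagation matrix, a property that goes back to Leighton and Nehari~\cite{LN} and was used for the control of equations with smooth coefficients in~\cite{AB}. We then construct two energies for the propagating waves. Here we use mollification at the scale of the wavelength, as in~\cite{CDS}, and a corrected energy of the kind introduced by Tarama~\cite{Tarama} and applied to strings in~\cite{FZ}. Like those of~\cite{CZ}, our counterexamples consist of periodic gratings on shrinking intervals. We analyze them by counting eigenvalues near a band edge, which is what makes the thresholds exact.

The paper is organized as follows. Section~\ref{sec:2} describes the model and contains the main statements. In Section~\ref{sec:3}, we split the propagation matrix into its evanescent and propagating parts. Section~\ref{sec:4} bounds the propagating part and the solutions of the forced system. Stability and controllability are deduced in Section~\ref{sec:5}. Finally, Section~\ref{sec:6} shows that the thresholds are sharp.

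\section{Model setting and main results}\label{sec:2}

We define the damped beam in Section~\ref{sec:model}, introduce the quantity that measures its roughness in Section~\ref{sec:reg}, and state our results in Section~\ref{sec:main}.

\subsection{Model setting}\label{sec:model}

Let $L>0$ and $K\ge1$, and let $\rho,a$ be measurable functions on $(0,L)$ with $K^{-1}\le\rho,a\le K$. The basic model is
\begin{equation}\label{eq:beam}
\begin{cases}
\rho\, w_{tt}+(a\,w_{xx})_{xx}=0, & 0<x<L,\\
w=w_x=0, & x=0,\\
(a\,w_{xx})_x=\kappa_0\, w_t,\quad a\,w_{xx}=-\gamma_0\, w_{xt}, & x=L,
\end{cases}
\end{equation}
where
\begin{equation}\label{eq:gain}
\kappa_0\ge0,\qquad \gamma_0\ge 0,\qquad \kappa_0+\gamma_0>0 .
\end{equation}
Thus a force damper alone, or a moment damper alone, is allowed.

To include dampers at interior joints, let $\kappa$ and $\gamma$ be finite nonnegative Borel measures on $[0,L]$ such that $\kappa_0=\kappa(\{L\})$ and $\gamma_0=\gamma(\{L\})$ satisfy~\eqref{eq:gain}. Problem~\eqref{eq:beam} is the case $\kappa=\kappa_0\delta_L$, $\gamma=\gamma_0\delta_L$, which we call \emph{tip damping}. With $V=\{w\in H^2(0,L):w(0)=w'(0)=0\}$, we set
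\[
(v,\psi)=\int_0^L\rho\, v\overline\psi\dd x,\qquad
q(w,\psi)=\int_0^L a\,w''\overline{\psi''}\dd x,\qquad
d(v,\psi)=\int v\overline\psi\dd\kappa+\int v'\overline{\psi'}\dd\gamma .
\]
The energy space is $\mathcal H=V\times L^2(0,L)$, with $\|(w,v)\|^2=q(w,w)+(v,v)$. The domain of the generator $\A$ consists of the pairs $(w,v)\in V\times V$ for which there is $h\in L^2(0,L)$ with
\begin{equation}\label{eq:gen}
(h,\psi)+q(w,\psi)+d(v,\psi)=0\qquad\text{for all }\psi\in V,
\end{equation}
and then $\A(w,v)=(v,h)$. For $U=(w,v)$ in this domain,
\begin{equation}\label{eq:diss}
\Re\langle\A U,U\rangle=-d(v,v).
\end{equation}
By the Lax--Milgram lemma, $\lambda-\A$ is bijective for every $\lambda\ge0$. Hence $\A$ generates a contraction semigroup $\e^{t\A}$. Moreover, $\|\A^{-1}\|$ is bounded in terms of $L$, $K$ and the masses of $\kappa$ and $\gamma$. We say that the beam is \emph{exponentially stable} if $\|\e^{t\A}\|\le C\e^{-\mu t}$ for some $C,\mu>0$ and all $t\ge0$.

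\subsection{Material parameters and their regularity}\label{sec:reg}

We extend the coefficients by $\rho=a=1$ outside $(0,L)$ and define
\begin{equation}\label{eq:ab}
\alpha=\tfrac12\log(\rho/a),\qquad \beta=\tfrac12\log(\rho a),\qquad\text{so that}\qquad \rho=\e^{\alpha+\beta},\quad a^{-1}=\e^{\alpha-\beta}.
\end{equation}
Both functions are bounded by $\log K$ and vanish outside $(0,L)$. For $k>0$, let
\begin{equation}\label{eq:Lambda}
\Lambda(k)=k\sup_{0<t\le1/k}\int_\R|\alpha(x+t)-2\alpha(x)+\alpha(x-t)|\dd x
+k\sup_{0<t\le1/k}\int_\R|\beta(x+t)-\beta(x)|^2\dd x .
\end{equation}
One always has $\Lambda(k)\le Ck$. Our regularity hypothesis is
\begin{equation}\label{eq:H}
\Lambda_*:=\sup_{k>0}\Lambda(k)<\infty,\qquad\text{that is,}\qquad \alpha\in B^1_{1,\infty}(\R),\quad \beta\in B^{1/2}_{2,\infty}(\R).
\end{equation}

Let $\Var_p(f)$ be the supremum of $\sum_i|f(x_{i+1})-f(x_i)|^p$ over finite increasing sequences in $\R$. Then
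\[
\int_\R|f(x+t)-f(x)|^p\dd x=\int_0^t\sum_{l\in\mathbb Z}|f(x+(l+1)t)-f(x+lt)|^p\dd x\le t\Var_p(f),
\]
and therefore
\begin{equation}\label{eq:var}
\Lambda_*\le 2\Var_1(\alpha)+\Var_2(\beta).
\end{equation}
In particular, \eqref{eq:H} holds if $\rho$ and $a$ have bounded variation. It also holds if $\alpha$ is Lipschitz and $\beta$ is H\"older continuous of order $1/2$ on $(0,L)$.

\subsection{Main results}\label{sec:main}

\begin{theorem}\label{thm:stab}
The imaginary axis lies in the resolvent set of $\A$, and
\begin{equation}\label{eq:res}
\|(\ii\tau-\A)^{-1}\|\le C\exp\bigl(C\Lambda(|\tau|^{1/2})\bigr),\qquad\tau\in\R\setminus\{0\},
\end{equation}
where $C$ depends only on $L,K,\kappa_0,\gamma_0$ and the masses of $\kappa$ and $\gamma$. Consequently:
\begin{enumerate}
\item[(i)] If~\eqref{eq:H} holds, then the beam is exponentially stable, with constants that depend only on these data and on $\Lambda_*$.
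\item[(ii)] Without any regularity assumption, $\|\e^{t\A}\A^{-1}\|\le C/\log^2(2+t)$ for $t\ge0$.
\end{enumerate}
\end{theorem}

Part~(i) applies to every chain of beams with piecewise Lipschitz coefficients, whatever the signs and sizes of the jumps. It allows infinitely many jumps, and by~\eqref{eq:var} the decay rate is bounded below independently of the positions of the joints.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(h)>0$ for $h>0$. We write $f\in C^\omega$ if $|f(x)-f(x')|\le C\omega(|x-x'|)$ on $(0,L)$.

\begin{theorem}\label{thm:sharp}
Consider tip damping with gains as in~\eqref{eq:gain}, and let $\omega_1,\omega_2$ be moduli. Every beam with $\alpha\in C^{\omega_1}$ and $\beta\in C^{\omega_2}$ is exponentially stable if and only if
\[
\omega_1(h)=\mathcal O(h)\qquad\text{and}\qquad \omega_2(h)=\mathcal O(h^{1/2})\qquad\text{as }h\to0 .
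\]
If the first condition fails, there is a counterexample with $\rho a\equiv1$. If the second fails, there is one with $\rho\equiv a$. These counterexamples do not depend on the gains.
\end{theorem}

Our estimates also apply to the undamped cantilever, that is, to~\eqref{eq:beam} with $\kappa_0=\gamma_0=0$. Let $k_j^4$, with $0<k_1\le k_2\le\cdots$, be the eigenvalues of $q$ on $V$ relative to $(\cdot,\cdot)$, and let $\varphi_j$ be real orthonormal eigenfunctions.

\begin{corollary}\label{cor:obs}
Assume~\eqref{eq:H}. There are $c,C>0$, depending only on $L$, $K$ and $\Lambda_*$, such that
\begin{equation}\label{eq:gap}
k_{j+1}-k_j\ge c,\qquad c\le|\varphi_j(L)|\le C\qquad\text{for all }j .
\end{equation}
For every $T>0$ there is $C_T>0$ such that the solutions of the undamped problem with initial state $U\in\mathcal H$ satisfy
\begin{equation}\label{eq:obs}
C_T^{-1}\|U\|^2\le\int_0^T|w_t(L,t)|^2\dd t\le C_T\|U\|^2 .
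\end{equation}
\end{corollary}

By the usual duality~\cite[Chapter~11]{TW}, the cantilever is then exactly controllable in $\mathcal H$, in any time $T>0$, by one force in $L^2(0,T)$ applied at the tip. The lower bound in~\eqref{eq:obs} fails for the counterexamples of Theorem~\ref{thm:sharp}; see Remark~\ref{rem:obs}.

\begin{remark}
For a beam made of one material, with a rectangular section of width $W(x)$ and thickness $H(x)$, the quantities $\rho/a$ and $\rho a$ are proportional to $H^{-2}$ and $W^2H^4$. The thresholds are thus one derivative for the thickness and half a derivative for the width. Theorem~\ref{thm:sharp} concerns classes of coefficients; we do not claim that~\eqref{eq:H} is necessary for an individual beam.
\end{remark}

\section{Splitting of the propagation matrix}\label{sec:3}

In this section, we isolate the two evanescent solutions of the time-harmonic equation and describe the complementary plane. No regularity is assumed. Unless stated otherwise, the constants $c,C>0$ in this section and in Section~\ref{sec:plane} depend only on $K$. We write $f\asymp g$ for $cg\le f\le Cg$.

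\subsection{Preliminaries}

Fix $k>0$. In terms of $y=(w,\,w'/k,\,aw''/k^2,\,(aw'')'/k^3)^\top$, the equation $(aw'')''=k^4\rho w$ becomes
\begin{equation}\label{eq:sys}
y'=kA(x)y,\qquad
A=\begin{pmatrix}0&1&0&0\\0&0&a^{-1}&0\\0&0&0&1\\ \rho&0&0&0\end{pmatrix}.
\end{equation}
Let $\Phi(x',x)$ be the propagation matrix, so that $y(x')=\Phi(x',x)y(x)$. Differentiation shows that the antisymmetric bilinear form
\[
[y,z]=y_1z_4-y_2z_3+y_3z_2-y_4z_1
\]
is constant along any two solutions. We set $J=\diag(1,-1,1,-1)$.

\begin{lemma}\label{lem:pos}
If $x'\ge x$, then $\Phi(x',x)\ge I$ and $J\Phi(x,x')J\ge I$ entrywise. If $x'=x+t/k$ with $t>0$, then all entries of these two matrices lie between two positive constants that depend only on $t$ and $K$.
\end{lemma}

\begin{proof}
Let $Z$ be the matrix $A$ for $\rho=a=1$. Then $K^{-1}Z\le A\le KZ$ entrywise. Comparing the Peano--Baker series term by term gives
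\[
\e^{tZ/K}\le\Phi(x+t/k,x)\le \e^{tKZ}.
\]
Since $Z$ is a cyclic permutation matrix, $\e^{tZ/K}\ge I$ and all its entries are positive. For the second matrix, note that $JA=-AJ$. Hence, if $y$ solves~\eqref{eq:sys}, then $Jy(-x)$ solves the same system with $A(x)$ replaced by $A(-x)$.
\end{proof}

\subsection{The propagating plane}

Let $\mathbf 1=(1,1,1,1)^\top$, and define the real solutions
\[
u(x)=\Phi(x,-1/k)\mathbf 1,\qquad s(x)=\Phi(x,L+1/k)J\mathbf 1,
\]
together with $\tilde s=Js$. By Lemma~\ref{lem:pos}, on $[0,L]$ we have
\begin{equation}\label{eq:us}
u_i\asymp|u|,\quad \tilde s_i\asymp|s|\quad(1\le i\le4),\qquad |u|\text{ is nondecreasing},\quad |s|\text{ is nonincreasing}.
\end{equation}
In particular,
\[
-[u,s]=u_1\tilde s_4+u_2\tilde s_3+u_3\tilde s_2+u_4\tilde s_1\asymp|u||s| .
\]
We call
\[
\mathcal P(x)=\{y\in\C^4:[y,u(x)]=[y,s(x)]=0\}
\]
the \emph{propagating plane}. Every $y\in\C^4$ decomposes at $x\in[0,L]$ as
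\begin{equation}\label{eq:split}
y=\xi u+\chi s+\Pi y,\qquad \xi=\frac{[y,s]}{[u,s]},\quad \chi=\frac{[u,y]}{[u,s]},\quad \Pi y\in\mathcal P(x),
\end{equation}
and
\begin{equation}\label{eq:proj}
|\xi u|\asymp\frac{|[y,s]|}{|s|},\qquad |\chi s|\asymp\frac{|[y,u]|}{|u|},\qquad \|\Pi(x)\|\le C .
\end{equation}
Since the bracket is conserved, $\Pi(x')\Phi(x',x)=\Phi(x',x)\Pi(x)$.

For $b\in\R$ and $y\in\C^4$, we introduce the coordinates
\begin{equation}\label{eq:PE}
z=\diag(\e^{b/2},\e^{b/2},\e^{-b/2},\e^{-b/2})\,y,\qquad
P=\begin{pmatrix}z_1-z_3\\z_2-z_4\end{pmatrix},\qquad
E=\begin{pmatrix}z_1+z_3\\z_2+z_4\end{pmatrix}.
\end{equation}
In a homogeneous beam with $\beta=b$, the propagating waves are those with $E=0$ and the evanescent waves are those with $P=0$. The next lemma shows that $\mathcal P(x)$ stays uniformly transversal to $\{P=0\}$ in every beam. It is this fact that replaces the monotonicity condition~\eqref{eq:M}.

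\begin{lemma}\label{lem:trans}
If $x\in[0,L]$, $y\in\mathcal P(x)$ and $|b|\le\log K$, then $|E|\le C|P|$. In particular, $|y|\asymp|P|$.
\end{lemma}

\begin{proof}
The diagonal matrix in~\eqref{eq:PE} preserves the bracket. Applied to $u$ and $s$, it also preserves the relations $u_i\asymp|u|$ and $\tilde s_i\asymp|s|$. We keep the same letters for the rescaled vectors. The equations $[z,u]=[z,s]=0$ then read
\begin{align*}
(u_2+u_4)E_1-(u_1+u_3)E_2&=(u_2-u_4)P_1+(u_3-u_1)P_2,\\
(\tilde s_2+\tilde s_4)E_1+(\tilde s_1+\tilde s_3)E_2&=(\tilde s_2-\tilde s_4)P_1+(\tilde s_1-\tilde s_3)P_2 .
\end{align*}
The determinant of the left-hand side is
\[
(u_2+u_4)(\tilde s_1+\tilde s_3)+(u_1+u_3)(\tilde s_2+\tilde s_4)\asymp|u||s|,
\]
and the claim follows from Cramer's rule.
\end{proof}

\section{Uniform bounds for time-harmonic solutions}\label{sec:4}

In this section, we first bound the propagation matrix on the propagating plane. This is the only place where the regularity of the coefficients enters. We then combine this bound with the splitting~\eqref{eq:split} to estimate the solutions of the forced system.

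\subsection{Energy estimates on the propagating plane}\label{sec:plane}

\begin{proposition}\label{prop:center}
For all $k>0$, $x,x'\in[0,L]$ and $y\in\mathcal P(x)$,
\[
|\Phi(x',x)y|\le C\e^{C\Lambda(k)}|y| .
\]
\end{proposition}

\begin{proof}
Since $\mathcal P$ is defined by real equations, it suffices to consider a real solution $y(\cdot)$ of~\eqref{eq:sys} with values in $\mathcal P(\cdot)$. We write $\Lambda=\Lambda(k)$.

\medskip\noindent\textbf{Step 1: Mollification.}
Fix an even function $\vartheta\in C_c^\infty(-1,1)$ with $\vartheta\ge0$ and $\int\vartheta=1$. Put $\vartheta_k(t)=k\vartheta(kt)$, $\bar\alpha=\vartheta_k*\alpha$ and $\bar\beta=\vartheta_k*\beta$. Then $|\bar\alpha|,|\bar\beta|\le\log K$ and $|\bar\alpha'|,|\bar\beta'|\le Ck$.

With $\Delta_t^2\alpha=\alpha(\cdot+t)-2\alpha+\alpha(\cdot-t)$, the evenness of $\vartheta$ gives
\[
\bar\alpha-\alpha=\frac12\int\vartheta_k(t)\,\Delta_t^2\alpha\dd t,\qquad
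\bar\alpha''=\frac12\int\vartheta_k''(t)\,\Delta_t^2\alpha\dd t .
\]
Hence $\|\bar\alpha-\alpha\|_{L^1}\le \Lambda/k$ and $\|\bar\alpha''\|_{L^1}\le Ck\Lambda$, and also
\[
\|\bar\alpha'\|_{L^2}^2=-\int_\R\bar\alpha\bar\alpha''\dd x\le Ck\Lambda .
\]
In the same way, $\bar\beta-\beta$ and $\bar\beta'$ are the integrals of $\beta(\cdot-t)-\beta$ against $\vartheta_k(t)$ and $\vartheta_k'(t)$. Minkowski's inequality gives $\|\bar\beta-\beta\|_{L^2}^2\le\Lambda/k$ and $\|\bar\beta'\|_{L^2}^2\le Ck\Lambda$. We set
\[
\delta=\beta-\bar\beta,\qquad \eta=|\delta|+\frac{|\bar\beta'|}{k},\qquad
G=k|\alpha-\bar\alpha|+k\eta^2+\frac{|\bar\alpha'|^2+|\bar\alpha''|}{k}.
\]
Then $\eta\le C$ and
\begin{equation}\label{eq:G}
\int_0^LG\dd x\le C\Lambda .
\end{equation}

\medskip\noindent\textbf{Step 2: Equations for $P$ and $E$.}
Use the coordinates~\eqref{eq:PE} with $b=\bar\beta(x)$. By~\eqref{eq:ab} and~\eqref{eq:sys},
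\begin{align*}
z_1'&=kz_2+\tfrac12\bar\beta'z_1, & z_2'&=k\e^{\alpha-\delta}z_3+\tfrac12\bar\beta'z_2,\\
z_3'&=kz_4-\tfrac12\bar\beta'z_3, & z_4'&=k\e^{\alpha+\delta}z_1-\tfrac12\bar\beta'z_4 .
\end{align*}
Taking differences and sums, we obtain
\begin{equation}\label{eq:PEsys}
\begin{aligned}
P_1'&=kP_2+\tfrac12\bar\beta'E_1, & P_2'&=-k\e^{\alpha}(P_1\cosh\delta+E_1\sinh\delta)+\tfrac12\bar\beta'E_2,\\
E_1'&=kE_2+\tfrac12\bar\beta'P_1, & E_2'&=k\e^{\alpha}(E_1\cosh\delta+P_1\sinh\delta)+\tfrac12\bar\beta'P_2 .
\end{aligned}
\end{equation}
Thus, to first order, the variations of $\beta$ couple $P$ to $E$ but not to itself. With $m=\e^{\bar\alpha/2}$, and since $|\e^\alpha\cosh\delta-m^2|\le C(|\alpha-\bar\alpha|+\delta^2)$, we have
\begin{equation}\label{eq:P}
P'=k\begin{pmatrix}0&1\\-m^2&0\end{pmatrix}P+R,\qquad |R|\le CG|P|+Ck\eta|E| .
\end{equation}
The second line of~\eqref{eq:PEsys} gives
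\begin{equation}\label{eq:E}
(E_1E_2)'\ge ck|E|^2-Ck\eta|P||E| .
\end{equation}

\medskip\noindent\textbf{Step 3: A corrected energy for $P$.}
Let $\theta=m'/(2m)=\bar\alpha'/4$, and set
\[
p_1=m^{1/2}P_1,\qquad p_2=m^{-1/2}P_2+\frac{\theta}{km}\,p_1,\qquad N=p_1^2+p_2^2 .
\]
Since $|\theta|\le Ck$, the triangular map $P\mapsto(p_1,p_2)$ and its inverse are uniformly bounded, so $N\asymp|P|^2$. From~\eqref{eq:P},
\[
p_1'=km\,p_2+\mathcal O(|R|),\qquad
p_2'=-km\,p_1+\Bigl(\frac{\theta^2}{km}+\Bigl(\frac{\theta}{km}\Bigr)'\Bigr)p_1+\mathcal O(|R|).
\]
The coefficient in the large parentheses is bounded by $CG$. Therefore
\begin{equation}\label{eq:N}
|N'|\le CG|P|^2+Ck\eta|P||E| .
\end{equation}

\medskip\noindent\textbf{Step 4: Absorbing the coupling.}
By Lemma~\ref{lem:trans}, we can fix $\varepsilon>0$, depending only on $K$, such that
\[
F_\pm:=N\pm\varepsilon E_1E_2\asymp|P|^2\asymp|y|^2 .
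\]
Inequalities~\eqref{eq:E} and~\eqref{eq:N}, followed by Young's inequality, yield
\[
\pm F_\pm'\ge\varepsilon ck|E|^2-Ck\eta|P||E|-CG|P|^2\ge-C(k\eta^2+G)|P|^2\ge-CGF_\pm .
\]
Let $0\le x_1<x_2\le L$. Gr\"onwall's lemma and~\eqref{eq:G} give
\[
F_-(x_2)\le\e^{C\Lambda}F_-(x_1),\qquad F_+(x_1)\le\e^{C\Lambda}F_+(x_2).
\]
These are the required bounds in the two directions.
\end{proof}

\subsection{The forced system}

We allow a measure as forcing term, so that all dampers can be treated as sources. Its total variation is denoted by $\|\nu\|$.

\begin{proposition}\label{prop:forced}
Let $k\ge k_0>0$, let $\nu$ be a finite $\C^4$-valued measure on $[0,L]$, and let $y^+=(y_1^+,y_2^+,0,0)^\top$. Suppose that $y$ is bounded and measurable, that $y_1(0)=0$, and that
\begin{equation}\label{eq:forced}
y(x)=y^+-\int_x^LkA(x')y(x')\dd x'-\nu([x,L]),\qquad 0\le x\le L .
\end{equation}
Then, with $C$ depending only on $K$ and $k_0L$,
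\[
\sup_{[0,L]}|y|\le C\e^{C\Lambda(k)}B,\qquad B:=\min\{|y_1^+|,|y_2^+|\}+\|\nu\| .
\]
\end{proposition}

\begin{proof}
The unique solution of the Volterra equation~\eqref{eq:forced} is
\begin{equation}\label{eq:duhamel}
y(x)=\Phi(x,L)y^+-\int_{[x,L]}\Phi(x,x')\dd\nu(x').
\end{equation}
Hence, for every solution $z$ of~\eqref{eq:sys},
\begin{equation}\label{eq:green}
[y(x),z(x)]=[y^+,z(L)]-\int_{[x,L]}[\mathrm d\nu,z].
\end{equation}

\medskip\noindent\textbf{Step 1: The data at the tip.}
Take $z(x)=\Phi(x,0)(0,0,0,1)^\top$. By Lemma~\ref{lem:pos}, $z$ has nonnegative entries and $|z|$ is nondecreasing. The same lemma, applied on $[L-k_0L/k,L]$, gives $z_i(L)\asymp|z(L)|$. Since $[y(0),z(0)]=y_1(0)=0$, identity~\eqref{eq:green} at $x=0$ implies
\[
|y_1^+z_4(L)-y_2^+z_3(L)|\le C\|\nu\|\,|z(L)| .
\]
Thus each of $|y_1^+|$ and $|y_2^+|$ is at most a constant times the other plus $C\|\nu\|$. It follows that $|y^+|\le CB$.

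\medskip\noindent\textbf{Step 2: The components $\xi u$ and $\Pi y$.}
Decompose $y(x)$ as in~\eqref{eq:split}. Since $|s|$ is nonincreasing, \eqref{eq:green} gives $|[y(x),s(x)]|\le CB|s(x)|$. By~\eqref{eq:proj}, $|\xi(x)u(x)|\le CB$. Applying $\Pi(x)$ to~\eqref{eq:duhamel} and using Proposition~\ref{prop:center}, we get $|\Pi(x)y(x)|\le C\e^{C\Lambda(k)}B$.

\medskip\noindent\textbf{Step 3: The component $\chi s$.}
At $x=0$, the condition $y_1(0)=0$ reads $\chi s_1=-\xi u_1-(\Pi y)_1$. As $s_1\asymp|s|$, Step~2 gives $|y(0)|\le C\e^{C\Lambda(k)}B$. By~\eqref{eq:green},
\[
[y(x),u(x)]=[y(0),u(0)]+\int_{[0,x)}[\mathrm d\nu,u].
\]
Since $|u|$ is nondecreasing, \eqref{eq:proj} yields $|\chi(x)s(x)|\le C(|y(0)|+\|\nu\|)$. This bounds the last component and completes the proof.
\end{proof}

\section{Resolvent estimate and the proof of Theorem~\ref{thm:stab}}\label{sec:5}

In Section~\ref{sec:resolvent}, we write the resolvent equation in the form~\eqref{eq:forced} and deduce the decay estimates. In Section~\ref{sec:control}, we apply the same bounds to the eigenfunctions of the cantilever.

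\subsection{Energy decay}\label{sec:resolvent}

We use two known results. Let $\A$ generate a contraction semigroup on a Hilbert space, and suppose that $\ii\R$ lies in its resolvent set.
\begin{itemize}
\item If $\|(\ii\tau-\A)^{-1}\|\le R$ for all real $\tau$, then $\|\e^{t\A}\|\le\e^{\pi/2-t/R}$. This is the form of the Gearhart--Pr\"uss theorem given in~\cite[Theorem~1.3]{Wei}.
\item If $\|(\ii\tau-\A)^{-1}\|\le C\exp(C|\tau|^{1/2})$ for all real $\tau$, then $\|\e^{t\A}\A^{-1}\|\le C'/\log^2(2+t)$. This is a special case of~\cite[Theorem~1.5]{BD}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Since $\Lambda(k)\le Ck$, both (i) and (ii) follow from~\eqref{eq:res} and the results just quoted. Choose $k_0>0$, depending only on the data, with $k_0^2\|\A^{-1}\|\le1/2$. For $|\tau|\le k_0^2$, the resolvent exists and is bounded by $2\|\A^{-1}\|$. By complex conjugation, it remains to consider $\tau=k^2$ with $k\ge k_0$.

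Let $U=(w,v)$ belong to the domain of $\A$, and put $F=(f,g)=(\ii\tau-\A)U$. By~\eqref{eq:gen}, we have $\ii\tau w-v=f$ and
\begin{equation}\label{eq:weak}
\int_0^La\,w''\overline{\psi''}\dd x=(g-\ii\tau v,\psi)-d(v,\psi),\qquad\psi\in V .
\end{equation}
Define the shear force and the bending moment by
\[
S(x)=-\int_x^L\rho\,(g-\ii\tau v)\dd x'+\int_{[x,L]}v\dd\kappa,\qquad
M(x)=-\int_x^LS\dd x'-\int_{[x,L]}v'\dd\gamma .
\]
By Fubini's theorem, $\int_0^LM\overline{\psi''}\dd x$ equals the right-hand side of~\eqref{eq:weak}. As $\psi''$ ranges over all of $L^2(0,L)$, we conclude that $aw''=M$ almost everywhere. In particular, $v''=\ii\tau M/a-f''$. It follows that
\[
y=\bigl(v,\ v'/k,\ \ii M,\ \ii S/k\bigr)^\top
\]
satisfies $y_1(0)=0$ and~\eqref{eq:forced}, with $y^+=(v(L),v'(L)/k,0,0)^\top$ and
\[
\mathrm d\nu=\Bigl(0,\ -\frac{f''}{k}\dd x,\ \ii v'\dd\gamma,\ \frac{\ii}{k}\bigl(\rho g\dd x-v\dd\kappa\bigr)\Bigr)^\top .
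\]

Set $D=d(v,v)$. By~\eqref{eq:diss}, $D=\Re\langle F,U\rangle\le\|F\|\|U\|$. The Cauchy--Schwarz inequality gives $\|\nu\|\le C(\|F\|+D^{1/2})$, and~\eqref{eq:gain} gives $\min\{|y_1^+|,|y_2^+|\}\le CD^{1/2}$. Since
\[
\|U\|^2=\int_0^L\bigl(\rho|y_1|^2+a^{-1}|y_3|^2\bigr)\dd x,
\]
Proposition~\ref{prop:forced} yields
\[
\|U\|\le C\e^{C\Lambda(k)}\bigl(\|F\|+\|F\|^{1/2}\|U\|^{1/2}\bigr),\qquad\text{and hence}\qquad \|U\|\le C\e^{C\Lambda(k)}\|F\| .
\]
Thus $\ii\tau$ is not an approximate eigenvalue. The spectrum of $\A$ lies in the closed left half-plane, so a spectral point on $\ii\R$ would be a boundary point of the spectrum, and therefore an approximate eigenvalue. Hence $\ii\tau$ lies in the resolvent set and~\eqref{eq:res} holds.
\end{proof}

\subsection{Spectral gap and observability}\label{sec:control}

We shall use the interpolation inequality
\begin{equation}\label{eq:interp}
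\|f'\|_{L^2}\le C\bigl(k\|f\|_{L^2}+k^{-1}\|f''\|_{L^2}\bigr),
\end{equation}
which holds on a fixed interval, uniformly for $k$ bounded away from zero.

\begin{proof}[Proof of Corollary~\ref{cor:obs}]
Poincar\'e's inequality bounds $k_1$ below in terms of $L$ and $K$, so Proposition~\ref{prop:forced} applies with $k=k_j$. Let $y$ be the solution of~\eqref{eq:sys} associated with $\varphi_j$. It satisfies $y_1(0)=y_3(L)=y_4(L)=0$. Proposition~\ref{prop:forced} with $\nu=0$ gives $1\le C\sup|y|\le C|\varphi_j(L)|$.

For the upper bound, write the third and fourth components of~\eqref{eq:split} at $x=L$:
\[
\xi u_3+\chi\tilde s_3=-(\Pi y)_3,\qquad \xi u_4-\chi\tilde s_4=-(\Pi y)_4 .
\]
The determinant has modulus $u_3\tilde s_4+u_4\tilde s_3\asymp|u||s|$, so $|y(L)|\le C|\Pi(L)y(L)|$. Proposition~\ref{prop:center} then gives $|y(L)|\le C|y(x)|$ for every $x\in[0,L]$. Now
\[
\int_0^L\rho|y_1|^2\dd x=\int_0^L a^{-1}|y_3|^2\dd x=1,\qquad y_1''=k^2a^{-1}y_3,\qquad y_3''=k^2\rho y_1 .
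\]
By~\eqref{eq:interp}, $\|y\|_{L^2}\le C$. Hence $|\varphi_j(L)|\le C$.

For the gap, choose $c_1,c_2$ with $c_1^2+c_2^2=1$ such that $\psi=c_1\varphi_j+c_2\varphi_{j+1}$ vanishes at $L$. The vector associated with $\psi$ and $k=k_j$ satisfies~\eqref{eq:forced}, with $y_1^+=0$ and
\[
\mathrm d\nu=\bigl(0,\,0,\,0,\,k_j^{-3}(k_{j+1}^4-k_j^4)\,c_2\rho\varphi_{j+1}\bigr)^\top\mathrm dx .
\]
Proposition~\ref{prop:forced} gives $1\le Ck_j^{-3}(k_{j+1}^4-k_j^4)$, which implies $k_{j+1}-k_j\ge c$.

Finally, $w_t(L,t)=\sum_j(b_j^+\e^{\ii k_j^2t}+b_j^-\e^{-\ii k_j^2t})\varphi_j(L)$, where $\sum_j(|b_j^+|^2+|b_j^-|^2)$ is comparable to $\|U\|^2$. We recall the Ingham--Haraux theorem~\cite{Haraux}: if $(\lambda_n)_{n\in\mathbb Z}$ is strictly increasing and $\lambda_{n+1}-\lambda_n\to\infty$ as $|n|\to\infty$, then $\int_0^T|\sum b_n\e^{\ii\lambda_nt}|^2\dd t$ is comparable to $\sum|b_n|^2$ for every $T>0$. By~\eqref{eq:gap}, it applies to the numbers $\pm k_j^2$ and proves~\eqref{eq:obs}.
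\end{proof}

\section{Eigenvalue clusters and the proof of Theorem~\ref{thm:sharp}}\label{sec:6}

In this section, we restrict ourselves to tip damping. We first show that, for a beam that is homogeneous near the tip, exponential stability limits the number of wave numbers $k_j$ in a unit interval. We then produce arbitrarily large clusters at the band edges of periodic gratings.

Let $V_*=V$ if $\gamma_0=0$, and let $V_*=\{w\in V:w'(L)=0\}$ if $\gamma_0>0$. From now on, $k_j^4$ and $\varphi_j$ denote the eigenvalues and the real orthonormal eigenfunctions of $q$ on $V_*$. In both cases $(a\varphi_j'')'(L)=0$. We put
\[
M_j=(a\varphi_j'')(L),\qquad o_j=|\varphi_j(L)|^2+k_j^{-4}|M_j|^2 .
\]
Note that $M_j=0$ if $\gamma_0=0$.

\subsection{A necessary condition for exponential stability}

\begin{lemma}\label{lem:nec}
If the beam is exponentially stable, then $\inf_jo_j>0$.
\end{lemma}

\begin{proof}
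There is $R>0$ such that $\|(\lambda-\A)^{-1}\|\le R$ for $\Re\lambda\ge0$. Set
\[
\tau=k_j^2,\qquad \sigma=\frac1{2R},\qquad\lambda=\sigma+\ii\tau,\qquad U=\Bigl(\frac{\varphi_j}{\ii\tau},\varphi_j\Bigr),
\]
and let $(w,v)=\sigma(\lambda-\A)^{-1}U-U$. Since $\|U\|^2=2$, we have $\|(w,v)\|^2\ge\|U\|^2/4=1/2$.

Integration by parts gives $q(\varphi_j,\psi)=\tau^2(\varphi_j,\psi)+M_j\overline{\psi'(L)}$ for all $\psi\in V$. Also, $\gamma_0\varphi_j'(L)=0$. Inserting these facts in~\eqref{eq:gen}, we find that $v=\lambda w$ and
\[
\lambda(v,\psi)+q(w,\psi)+d(v,\psi)=-\kappa_0\varphi_j(L)\overline{\psi(L)}-\frac{M_j}{\ii\tau}\,\overline{\psi'(L)},\qquad\psi\in V .
\]
Choosing $\psi=v$ and taking real parts gives
\[
\sigma\|(w,v)\|^2+\kappa_0|v(L)|^2+\gamma_0|v'(L)|^2\le\kappa_0|\varphi_j(L)||v(L)|+\tau^{-1}|M_j||v'(L)| .
\]
By Young's inequality,
\[
\frac\sigma2\le\frac{\kappa_0}{4}|\varphi_j(L)|^2+\frac{|M_j|^2}{4\gamma_0k_j^4},
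\]
where the last term is absent if $\gamma_0=0$.
\end{proof}

\begin{lemma}\label{lem:bessel}
Suppose that $\rho=a=1$ on $(L/2,L)$. Then $\sum_{k\le k_j\le k+1}o_j\le C$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $\psi=\sum c_j\varphi_j$, where the sum runs over $k\le k_j\le k+1$ and $\sum|c_j|^2=1$. By orthogonality, the following bounds hold in $L^2(L/2,L)$:
\[
\|\psi\|\le C,\qquad\|\psi''\|\le Ck^2,\qquad\|\psi''''-k^4\psi\|\le Ck^3 .
\]
Put $y=(\psi,\psi'/k,\psi''/k^2,\psi'''/k^3)^\top$ and $f=k^{-3}(\psi''''-k^4\psi)$. Then $\|f\|\le C$, and $\|y\|\le C$ by~\eqref{eq:interp}.

For each fourth root of unity $\zeta$, the function $Y_\zeta=\sum_{i=1}^4\zeta^{1-i}y_i$ satisfies $Y_\zeta'=k\zeta Y_\zeta+\zeta^{-3}f$. If $\zeta\ne1$, then $\Re\zeta\le0$, and so
\[
|Y_\zeta(L)|\le|Y_\zeta(x)|+\|f\|_{L^1(L/2,L)},\qquad L/2<x<L .
\]
Averaging in $x$ gives $|Y_\zeta(L)|\le C$. Since $\sum_\zeta\zeta^3Y_\zeta(L)=4y_4(L)=0$, the same bound holds for $\zeta=1$. Thus $|y(L)|\le C$. In particular,
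\[
\Bigl|\sum c_j\varphi_j(L)\Bigr|\le C,\qquad \Bigl|\sum c_jM_j\Bigr|\le Ck^2
\]
for every unit vector $(c_j)$, which is the claim.
\end{proof}

Together, the two lemmas show that a beam with $\rho=a=1$ on $(L/2,L)$ is not exponentially stable if
\begin{equation}\label{eq:cluster}
\sup_{k\ge1}\#\{j:k\le k_j\le k+1\}=\infty .
\end{equation}

\subsection{Band edges and the counterexamples}

Clusters can be created locally. Given a closed interval $I\subset(0,L)$, consider the eigenvalue problem $(aw'')''=k^4\rho w$ on $I$, with form domain $\{w\in H^2(I): w\text{ and }w'\text{ are periodic}\}$. We call it the \emph{periodic problem} on $I$.

\begin{lemma}\label{lem:count}
If the periodic problem on $I$ has $n$ wave numbers, counted with multiplicity, in $(k',k'']$, then at least $n-6$ of the $k_j$ lie in $(k',k'']$.
\end{lemma}

\begin{proof}
Impose $w=w'=0$ at both ends of $I$. This defines a subspace of $V_*$ of codimension~$4$, on which the problem splits into a clamped problem on $I$ and an exterior problem. Moreover, $H_0^2(I)$ has codimension~$2$ in the periodic form domain. Let $\mathcal N$, $\mathcal N_{\rm cl}$, $\mathcal N_{\rm ext}$ and $\mathcal N_{\rm per}$ count the wave numbers not exceeding $k$ for the four problems. The min--max principle gives
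\[
0\le\mathcal N-\mathcal N_{\rm cl}-\mathcal N_{\rm ext}\le4,\qquad 0\le\mathcal N_{\rm per}-\mathcal N_{\rm cl}\le2 .
\]
Since $\mathcal N_{\rm ext}$ is nondecreasing, $\mathcal N(k'')-\mathcal N(k')\ge\mathcal N_{\rm per}(k'')-\mathcal N_{\rm per}(k')-6$.
\end{proof}

We use two families of $2\pi$-periodic gratings, indexed by $r\in\{1,2\}$:
\begin{equation}\label{eq:grating}
(\alpha^\varepsilon,\beta^\varepsilon)=
\begin{cases}
(4\varepsilon\sin2x,\ 0), & r=1,\\
(0,\ 4\varepsilon\sin x), & r=2 .
\end{cases}
\end{equation}
The next lemma locates a band edge that moves at order $\varepsilon^r$. Its proof is a direct computation and is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:edge}
Let $\rho$ and $a$ be given by~\eqref{eq:ab} and~\eqref{eq:grating}, and set $\sigma_1=0$ and $\sigma_2=4/5$. There are $\varepsilon_0\in(0,1)$ and $C>0$ with the following property. For $0<\varepsilon\le\varepsilon_0$ and $0\le t\le1$, the Bloch problem
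\[
(aw'')''=\tau^2\rho w,\qquad w(x+2\pi)=\e^{2\pi\ii p}w(x),\qquad p=t\varepsilon^r,
\]
has a nontrivial solution for some $\tau\ge1/2$ with
\begin{equation}\label{eq:edge}
\bigl|\tau-1-\varepsilon^r\bigl(\sigma_r+2\sqrt{1+t^2}\bigr)\bigr|\le C\varepsilon^{r+1}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Sufficiency follows from Theorem~\ref{thm:stab} and~\eqref{eq:var}. For necessity, suppose that for some $r\in\{1,2\}$ the modulus $\omega=\omega_r$ satisfies
\[
\limsup_{h\to0}\frac{\omega(h)^r}{h}=\infty .
\]

\medskip\noindent\textbf{Step 1: Construction of the coefficients.}
For $n\ge1$, let $\ell_n=2^{-n-1}L$ and $t_n=4^{-n}$. By assumption, we can choose $Q_n\ge\max\{2,2\pi/\ell_n\}$ such that
\begin{equation}\label{eq:choice}
\varepsilon_n:=\omega(1/Q_n)\le\min\{\varepsilon_0,t_n^2\},\qquad \Gamma_n:=Q_n\varepsilon_n^r\ge t_n^{-2}.
\end{equation}
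Let
\[
N_n=\Bigl\lfloor \frac{Q_n\ell_n}{2\pi}\Bigr\rfloor\ge \frac{Q_n\ell_n}{4\pi},\qquad I_n=\Bigl[\ell_n,\ \ell_n+\frac{2\pi N_n}{Q_n}\Bigr]\subset[\ell_n,2\ell_n].
\]
These intervals have disjoint interiors and lie in $(0,L/2]$. We define
\[
(\alpha,\beta)(x)=(\alpha^{\varepsilon_n},\beta^{\varepsilon_n})\bigl(Q_n(x-\ell_n)\bigr)\quad\text{for }x\in I_n,
\]
and $\alpha=\beta=0$ elsewhere. Thus $\beta\equiv0$ if $r=1$, and $\alpha\equiv0$ if $r=2$.

The other function is a sum of pieces $f_n$, where $f_n$ is supported in $I_n$ and vanishes at its endpoints. Since $\omega$ is concave and nondecreasing,
\[
|f_n(x)-f_n(x')|\le8\,\omega(1/Q_n)\min\{1,Q_n|x-x'|\}\le8\,\omega(|x-x'|).
\]
At any two points, at most two pieces are nonzero. Hence the sum belongs to $C^\omega$.

\medskip\noindent\textbf{Step 2: Counting the eigenvalues.}
Apply Lemma~\ref{lem:edge} with $\varepsilon=\varepsilon_n$ and $p=l/N_n$, for each integer $l$ with $0\le l\le N_nt_n\varepsilon_n^r$. The resulting solutions are $2\pi N_n$-periodic. They are linearly independent because their Bloch multipliers are distinct. After rescaling, they give at least
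\[
N_nt_n\varepsilon_n^r\ge\frac{\ell_n\Gamma_nt_n}{4\pi}
\]
wave numbers $Q_n\sqrt\tau>1$ of the periodic problem on $I_n$.

All these solutions have $0\le t\le t_n$. By~\eqref{eq:edge} and~\eqref{eq:choice}, their wave numbers lie in an interval of length at most
\[
CQ_n\bigl(t_n^2\varepsilon_n^r+\varepsilon_n^{r+1}\bigr)\le 2C\Gamma_nt_n^2 .
\]
By Lemma~\ref{lem:count}, this interval contains at least $\ell_n\Gamma_nt_n/(4\pi)-6$ of the $k_j$. Since $\Gamma_nt_n^2\ge1$, it can be covered by at most $C'\Gamma_nt_n^2$ unit intervals in $[1,\infty)$, where $C'\ge1$ is independent of $n$. One of them contains at least
\[
\frac{\ell_n}{4\pi C't_n}-6=\frac{2^nL}{8\pi C'}-6
\]
of the $k_j$. This proves~\eqref{eq:cluster} for both choices of $V_*$. Therefore the beam is not exponentially stable for any gains satisfying~\eqref{eq:gain}.
\end{proof}

\begin{remark}\label{rem:obs}
For $V_*=V$, Lemma~\ref{lem:bessel} and~\eqref{eq:cluster} give $\inf_j|\varphi_j(L)|=0$. Hence the lower bound in~\eqref{eq:obs} fails for every $T$. Replacing $\omega$ by a small multiple of itself, we can also make the counterexamples arbitrarily close to the homogeneous beam in $C^\omega$.
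\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:edge}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
With Bloch boundary conditions, the operator $(w,M)\mapsto(\rho^{-1}M'',\,aw'')$ is self-adjoint in $L^2(\rho\dd x)\oplus L^2(a^{-1}\mathrm dx)$ over one period, and it has compact resolvent. An eigenvalue $\tau\ne0$ yields a nontrivial solution of $(aw'')''=\tau^2\rho w$.

Set
\[
P=\e^{\beta/2}w-\e^{-\beta/2}M,\qquad E=\e^{\beta/2}w+\e^{-\beta/2}M,\qquad\theta=\beta'/2 .
\]
Then $\rho|w|^2+a^{-1}|M|^2=\e^\alpha(|P|^2+|E|^2)/2$. Writing $\partial=\mathrm d/\mathrm dx$, we have
\[
\e^{\pm\beta/2}\partial^2\e^{\mp\beta/2}=\partial^2+\theta^2\mp\mathcal B,\qquad \mathcal B=2\theta\partial+\theta'.
\]
The eigenvalue equation therefore becomes
\begin{equation}\label{eq:app}
\tau\e^\alpha P=-(\partial^2+\theta^2)P+\mathcal BE,\qquad
\tau\e^\alpha E=(\partial^2+\theta^2)E-\mathcal BP .
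\end{equation}
Factoring out $\e^{\ii px}$ replaces $\partial$ by $\partial+\ii p$ and makes the unknowns $2\pi$-periodic.

By the spectral theorem, it suffices to solve~\eqref{eq:app} up to an error $\mathcal O(\varepsilon^{r+1})$, with $\tau=1+\varepsilon^r\sigma$ and $\sigma=\sigma_r+2\sqrt{1+t^2}$, by a pair whose norm is bounded below. In both cases the leading term is
\[
P_0=b_+\e^{\ii x}+b_-\e^{-\ii x},\qquad |b_+|^2+|b_-|^2=1 .
\]

\medskip\noindent\textit{Case $r=1$.}
Here $\theta=0$. Take $E=0$ and $P=P_0+\varepsilon P_1$. The terms of order $\varepsilon$ in~\eqref{eq:app} cancel if
\[
(\partial^2+1)P_1=-\sigma P_0-2\ii t\,\partial P_0-4(\sin2x)P_0 .
\]
This equation is solvable when the coefficients of $\e^{\pm\ii x}$ on the right vanish, that is, when
\[
\begin{pmatrix}2t&2\ii\\-2\ii&-2t\end{pmatrix}\begin{pmatrix}b_+\\b_-\end{pmatrix}=\sigma\begin{pmatrix}b_+\\b_-\end{pmatrix}.
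\]
The eigenvalues of this matrix are $\pm2\sqrt{1+t^2}$.

\medskip\noindent\textit{Case $r=2$.}
Here $\alpha=0$, $\theta=2\varepsilon\cos x$ and $\mathcal B=\varepsilon\mathcal B_1$, where $\mathcal B_1=4(\cos x)\partial-2\sin x$. For every integer $l$,
\[
\mathcal B_1\e^{\ii lx}=\ii(2l+1)\e^{\ii(l+1)x}+\ii(2l-1)\e^{\ii(l-1)x}.
\]
Take $P=P_0+\varepsilon^2P_2$ and $E=\varepsilon E_1$. The second equation in~\eqref{eq:app} holds up to $\mathcal O(\varepsilon^3)$ if $(\partial^2-1)E_1=\mathcal B_1P_0$, which gives
\[
E_1=-\tfrac{3\ii}{5}\,b_+\e^{2\ii x}-\ii(b_+-b_-)+\tfrac{3\ii}{5}\,b_-\e^{-2\ii x}.
\]
The first equation holds up to $\mathcal O(\varepsilon^3)$ if
\[
(\partial^2+1)P_2=-\sigma P_0-2\ii t\,\partial P_0-4(\cos^2x)P_0+\mathcal B_1E_1 .
\]
The coefficient of $\e^{\pm\ii x}$ equals $\frac{14}{5}b_\pm-b_\mp$ in $\mathcal B_1E_1$, and it equals $-2b_\pm-b_\mp$ in $-4(\cos^2x)P_0$. The solvability condition is therefore
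\[
\begin{pmatrix}\frac45+2t&-2\\-2&\frac45-2t\end{pmatrix}\begin{pmatrix}b_+\\b_-\end{pmatrix}=\sigma\begin{pmatrix}b_+\\b_-\end{pmatrix}.
\]
The eigenvalues of this matrix are $\frac45\pm2\sqrt{1+t^2}$.

In each case, we take for $(b_+,b_-)$ a unit eigenvector for the larger eigenvalue. The correctors can be chosen as trigonometric polynomials of degree at most three, with coefficients bounded uniformly for $0\le t\le1$. Hence the error is $\mathcal O(\varepsilon^{r+1})$ uniformly in $t$, and~\eqref{eq:edge} follows.
\end{proof}

\end{document}
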